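\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,eucal,lmodern}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}
  \newtheorem{defn}{Definition}
  \newtheorem{prop}{Proposition}
\theoremstyle{definition}
  \newtheorem{rem}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\Vect}{\mathcal Vect}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\operatorname{id}}

\title{Quantization of Lie bialgebras via a cocycle identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \v Severa's theorem producing a Hopf algebra from a cocommutative coalgebra and an adapted functor: associativity, the unit and the antipode all come from one cocycle identity. We then deduce the quantization of Lie bialgebras without using doubles or dimodules.
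\end{abstract}
\maketitle

\section{Introduction}

Etingof and Kazhdan \cite{EK,EK2} proved that Lie bialgebras can be quantized functorially, and other proofs were found by Enriquez \cite{enr} and Tamarkin \cite{tam}. The simplest proof we know of is \v Severa's \cite{S}. Its main theorem says that $F(M\otimes M)$ is a Hopf algebra whenever $M$ is a cocommutative coalgebra and $F$ is an $M$-adapted functor. To prove it, he builds a simplicial coalgebra and identifies it with a bar construction (a direct diagram for associativity is also given); the antipode axiom is a separate check, left to the reader. The theorem is then applied to the category of dimodules of a Lie bialgebra. A detailed account is in Rivezzi's thesis \cite{riv}, and Pulmann and \v Severa \cite{PS} extended the method of nerves to Poisson Hopf algebras.

We prove both the main theorem of \cite{S} (Theorem \ref{thm:main}) and the quantization theorem (Theorem \ref{thm:qlb}) in their full generality. The construction is \v Severa's, and like him we quote Drinfeld's theorem on associators. What we simplify is the verification, in two ways.

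First, if a group acts freely and transitively on a set, then the ratios $h_{ij}=p_i^{-1}p_j$ of points $p_1,\dots,p_n$ satisfy
$$h_{ij}h_{jk}=h_{ik},\qquad h_{ii}=1.$$
This is the familiar relation between transition functions; it is used in \cite[\S3.2]{PS} to describe nerves of groups. We observe that it holds literally in the braided setting, if the product is read as convolution, and that its proof is one line. Two points then give the unit and the antipode, and four points give associativity. No simplicial objects or braid diagrams are needed.

Second, all that the quantization requires of the dimodules is one operator $r$ on $U\g\otimes X$, where $X$ is a $\g$-module. This module is free, so $r$ can be defined by its commutators with $\g$ and its values on $1\otimes X$. Every identity involving $r$ is checked on these two pieces of data, whatever the dimension of $\g$.

\section{Coalgebras and comonoidal functors}\label{sect:coalg}

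Here we fix notation and collect some standard facts. By the coherence theorem \cite{JS}, we may suppose in this section and the next that our braided monoidal categories are strict. The unit object is $\one$ and the braiding is $\beta$.

Coalgebras in such a category form a monoidal category, with
$$\Delta_{A\otimes B}=(\id\otimes\beta_{A,B}\otimes\id)(\Delta_A\otimes\Delta_B),\qquad\epsilon_{A\otimes B}=\epsilon_A\otimes\epsilon_B.$$
Every counit is a coalgebra morphism. A \emph{Hopf algebra} is a coalgebra $H$ with coalgebra morphisms $m:H\otimes H\to H$ and $\eta:\one\to H$ forming an associative unital algebra, and with an invertible $S:H\to H$ satisfying $m(S\otimes\id)\Delta=m(\id\otimes S)\Delta=\eta\epsilon$.

A \emph{braided comonoidal functor} $F:\D\to\C$ carries natural morphisms $c:F(X\otimes Y)\to FX\otimes FY$ and $c_0:F\one\to\one$ which are coassociative and counital and satisfy $c\,F(\beta)=\beta\,c$. They need not be invertible. Such an $F$ takes coalgebras and their morphisms to coalgebras and their morphisms, with $\Delta_{FA}=c\,F(\Delta_A)$ and $\epsilon_{FA}=c_0F(\epsilon_A)$. Write $\Delta^{(n)}$ and $c^{(n)}$ for the iterates with $n$ outputs. There are two more sources of coalgebra morphisms; for both, compatibility with counits is immediate.
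\begin{enumerate}
\item[(i)] If $M$ is cocommutative, i.e.\ $\beta\Delta_M=\Delta_M$, then $\Delta_M$ is a coalgebra morphism, because $(\id\otimes\beta\otimes\id)\Delta^{(4)}=\Delta^{(4)}$.
\item[(ii)] For coalgebras $A$ and $B$, the map $c:F(A\otimes B)\to FA\otimes FB$ is a coalgebra morphism, because $(c\otimes c)\Delta$ and $\Delta c$ both equal $(\id\otimes\beta\otimes\id)\,c^{(4)}F(\Delta_A\otimes\Delta_B)$.
\end{enumerate}

For arbitrary morphisms $f_1,\dots,f_n$ out of a coalgebra $C$, put
$$\la f_1,\dots,f_n\ra=(f_1\otimes\dots\otimes f_n)\,\Delta_C^{(n)}.$$
By the coalgebra axioms, inner brackets and entries equal to $\epsilon_C$ can be erased. Naturality of $c$ gives $c\,F\la f,g\ra=\la Ff,Fg\ra$. A coalgebra morphism $p:C\to M$ satisfies $\Delta_Mp=\la p,p\ra$ and $\epsilon_Mp=\epsilon_C$.

Let $p_i:M^{\otimes n}\to M$ be the coalgebra morphism applying $\epsilon_M$ to all factors but the $i$-th. Then
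\begin{equation}\label{eq:proj}
\la p_1,\dots,p_n\ra=\id,\qquad\text{and for $n=2$,}\quad\la p_2,p_1\ra=\beta_{M,M}.
\end{equation}
Indeed, by naturality of $\beta$, following $\Delta_{A\otimes B}$ by $\id\otimes\epsilon\otimes\epsilon\otimes\id$ gives $\id$, and following it by $\epsilon\otimes\id\otimes\id\otimes\epsilon$ gives $\beta_{A,B}$. This settles $n=2$, and the first formula follows by induction.

\section{Hopf algebras from a cocycle identity}

Let $M$ be a cocommutative coalgebra in $\D$ and $F:\D\to\C$ a braided comonoidal functor.

\begin{defn}[\cite{S}]
The functor $F$ is \emph{$M$-adapted} if $\epsilon_{FM}:FM\to\one$ and all the morphisms
$$\tau_{X,Y}=c\circ F(\id_X\otimes\Delta_M\otimes\id_Y):\ F(X\otimes M\otimes Y)\to F(X\otimes M)\otimes F(M\otimes Y)$$
are invertible.
\end{defn}

\begin{thm}[{\cite[Theorem 1]{S}}]\label{thm:main}
If $F$ is $M$-adapted, the coalgebra $H=F(M\otimes M)$ is a Hopf algebra in $\C$, with
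$$m=F(\id\otimes\epsilon_M\otimes\id)\,\tau_{M,M}^{-1},\qquad\eta=F(\Delta_M)\,\epsilon_{FM}^{-1},\qquad S=F(\beta_{M,M}).$$
\end{thm}

\begin{proof}
By (i) and (ii), $m$ and $\eta$ are composed of coalgebra morphisms and their inverses, so they are coalgebra morphisms. Clearly $S$ is invertible.

Put $h_{ij}=F\la p_i,p_j\ra:F(M^{\otimes n})\to H$, and write $u*v=m\la u,v\ra$ for convolution, which is not yet known to be associative. For any $f:M^{\otimes n}\to X$ and $g:M^{\otimes n}\to Y$ we have
\begin{equation}\label{eq:tau}
\tau_{X,Y}\,F\la f,p_j,g\ra=c\,F\la f,p_j,p_j,g\ra=\bigl\la F\la f,p_j\ra,\,F\la p_j,g\ra\bigr\ra.
\end{equation}
Hence, for all indices $i,j,k$, distinct or not, we get the cocycle identity
\begin{align*}
h_{ij}*h_{jk}&=m\,\tau_{M,M}\,F\la p_i,p_j,p_k\ra=F\la p_i,\epsilon_Mp_j,p_k\ra=h_{ik},\\
h_{ii}&=F(\Delta_M)F(p_i)=\eta\,\epsilon_{FM}F(p_i)=\eta\epsilon.
\end{align*}

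Take $n=2$. By \eqref{eq:proj}, $h_{12}=\id$ and $h_{21}=S$. So $h_{11}*h_{12}=h_{12}=h_{12}*h_{22}$ says that $m(\eta\otimes\id)=\id=m(\id\otimes\eta)$, while $h_{21}*h_{12}=h_{22}$ and $h_{12}*h_{21}=h_{11}$ are the two antipode axioms.

Take $n=4$. By \eqref{eq:proj} and two uses of \eqref{eq:tau}, the morphism $T=\la h_{12},h_{23},h_{34}\ra$ equals $(\tau_{M,M}\otimes\id)\,\tau_{M\otimes M,M}$, so it is invertible. Since
$$m(m\otimes\id)T=(h_{12}*h_{23})*h_{34}=h_{14}=h_{12}*(h_{23}*h_{34})=m(\id\otimes m)T,$$
the product is associative.
\end{proof}

\begin{rem}
Cocommutativity of $M$ and the relation $c\,F(\beta)=\beta\,c$ enter only in the first sentence of the proof. Among the $\tau$'s, only $\tau_{M,M}$ and $\tau_{M\otimes M,M}$ are used.
\end{rem}

\section{An infinitesimal braiding on the powers of $U\g$}\label{sect:inf}

We now prepare the input for Theorem \ref{thm:main}. Let $K$ be a field of characteristic $0$. Superscripts will indicate the tensor factors on which an operator acts, and $\sigma$ will denote the symmetry.

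An \emph{infinitesimal braiding} on a $K$-linear symmetric monoidal category $\D$ is a natural endomorphism $t_{V,W}$ of $V\otimes W$ with
$$t_{U,V\otimes W}=t_{U,V}^{12}+t_{U,W}^{13},\qquad\sigma\,t_{V,W}=t_{W,V}\,\sigma,\qquad t_{V,\one}=0.$$
Let $\D_\hbar$ have the objects of $\D$, with power series in $\hbar$ of morphisms of $\D$ as its morphisms. We quote the following result of Drinfeld; the categorical formulation is Cartier's.

\begin{prop}[\cite{dr,car}]\label{prop:dr}
There is a series $\Phi\in K\la\!\la x,y\ra\!\ra$, equal to $1$ plus terms of degree at least $2$, such that for every $(\D,t)$ the associativity constraint $\Phi(\hbar t^{12}_{U,V},\hbar t^{23}_{V,W})$, the braiding $\sigma e^{\hbar t_{V,W}/2}$ and the original unit constraints make $\D_\hbar$ a braided monoidal category $\D_\hbar^\Phi$. Every Drinfeld associator over $K$ is such a series.
\end{prop}

Let $(\g,\delta)$ be a Lie bialgebra over $K$, of any dimension. Thus $\delta:\g\to\g\otimes\g$ is skew-symmetric and satisfies the co-Jacobi identity and the cocycle condition $\delta[x,y]=x\cdot\delta(y)-y\cdot\delta(x)$. Let $M=U\g$ be the left regular module, and let $\Delta_0,\epsilon_0,S_0$ be the usual coproduct, counit and antipode. For a linear map $f$ between $\g$-modules and $x\in\g$, put $[x,f]=xf-fx$.

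For any $\g$-module $X$, the module $M\otimes X$ is free on $1\otimes X$, since $a\otimes w\mapsto a\cdot(1\otimes w)$ has the inverse $a\otimes w\mapsto a_{(1)}\otimes S_0(a_{(2)})w$. In particular:
\begin{enumerate}
\item[($*$)] A linear map from $M\otimes X$ to a $\g$-module is determined by its restriction to $1\otimes X$ and its commutators with $\g$.
\end{enumerate}

\begin{prop}\label{prop:r}
For every $\g$-module $X$ there is a unique operator $r=r_X$ on $M\otimes X$ with
$$r(1\otimes X)=0,\qquad[x,r]=\delta(x)\quad(x\in\g).$$
It has the following properties.
\begin{enumerate}
\item[(a)] It is natural in $X$, it vanishes for trivial $X$, and $r_{X\otimes Y}=r^{12}+r^{13}$.
\item[(b)] $(\Delta_0\otimes\id)\,r=(r^{13}+r^{23})(\Delta_0\otimes\id)$ and $(\epsilon_0\otimes\id)\,r=0$.
\item[(c)] $[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0$ on $M\otimes M\otimes X$.
\end{enumerate}
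\end{prop}

\begin{proof}
By the cocycle condition, $x\mapsto x-s\,\delta(x)$ is an action of $\g$ on $(M\otimes X)[s]/(s^2)$. By freeness, the inclusion of $1\otimes X$ in this module extends to a $\g$-linear map from $M\otimes X$. It has the form $\id+s\,r$, and its $\g$-linearity says that $[x,r]=\delta(x)$. Uniqueness follows from ($*$).

So do all the identities. In (a) and (b), both sides vanish when the first input is $1$, and their commutators with $x$ agree because $\delta(x)$ lies in $\g\otimes\g$. The left side of (c) vanishes on $1\otimes M\otimes X$, since $r^{12}$ and $r^{13}$ kill this subspace and $r^{23}$ preserves it. With $d=\delta(x)$ and $J=(\delta\otimes\id)\delta(x)$, its commutator with $x$ is
$$-[d^{13}+d^{23},r^{12}]+[d^{12}+d^{32},r^{13}]-[d^{21}+d^{31},r^{23}]=-J^{123}+J^{132}-J^{231}.$$
As $J^{132}=-J^{312}$, this is zero by the co-Jacobi identity.
\end{proof}

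For $V=M^{\otimes n}$ put $r_{V,X}=\sum_{i=1}^nr^{i,n+1}$, acting on $V\otimes X$. Let $\D$ be the category whose objects are the $M^{\otimes n}$, $n\geq0$, and whose morphisms are the $\g$-linear maps $f:V\to W$ with $(f\otimes\id)\,r_{V,X}=r_{W,X}(f\otimes\id)$ for all $X$. It is symmetric monoidal, and it contains $\Delta_0$ and $\epsilon_0$ by (b).

The operator $t=r^{12}+r^{21}$ on $M\otimes M$ is $\g$-linear, since $\delta$ is skew. Adding (c) to its conjugate by $\sigma^{12}$ gives $[t^{12},r^{13}+r^{23}]=0$, so $t$ is a morphism of $\D$. For $V,W\in\D$ put
$$t_{V,W}=r_{V,W}+\sigma\,r_{W,V}\,\sigma.$$
By (a), this is the sum of the $t^{ij}$ over the factors $i$ of $V$ and $j$ of $W$. It is therefore a morphism of $\D$ and satisfies the three identities above. It is natural in $V$: the first summand by the definition of $\D$, the second by (a). By symmetry it is also natural in $W$. Thus $\D$ is infinitesimally braided.

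Let $F:\D\to\Vect$ be the functor of coinvariants, $F(V)=V/\g V$. It is symmetric comonoidal, with $c[v\otimes w]=[v]\otimes[w]$ and $c_0=\id_K$. Fix $\Phi$ as in Proposition \ref{prop:dr} and extend $F$ to power series in $\hbar$. The symmetric structure of $\Vect_\hbar$ is left undeformed.

\begin{prop}\label{prop:adapted}
$(M,\Delta_0,\epsilon_0)$ is a cocommutative coalgebra in $\D^\Phi_\hbar$, and $F:\D^\Phi_\hbar\to\Vect_\hbar$ is an $M$-adapted braided comonoidal functor.
\end{prop}

\begin{proof}
The $\g$-linear map $t\Delta_0$ kills $1$, so it is zero. Consequently $t^{12}$ and $t^{23}$ kill the image of $\Delta_0^{(3)}$. The factors $e^{\hbar t/2}$ and $\Phi$ therefore drop out of the cocommutativity and coassociativity axioms.

Applying (a) to the projection $\pi:W\to W/\g W$ gives $(\id\otimes\pi)\,r_{V,W}=0$. Hence $c\,F(t_{V,W})=0$, and so $c^{(3)}F(t^{12}_{U,V})=c^{(3)}F(t^{23}_{V,W})=0$. The factors $e^{\hbar t/2}$ and $\Phi$ therefore drop out of the axioms for $F$ as well.

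By freeness, $z\mapsto[1\otimes z]$ is a bijection $Z\to F(M\otimes Z)$, and the same holds with $M$ in any other position. In particular $\epsilon_{FM}$ is invertible. Since $\Phi=1+O(\hbar^2)$,
\begin{equation}\label{eq:tau0}
\tau_{X,Y}[v\otimes1\otimes w]=[v\otimes1]\otimes[1\otimes w]+O(\hbar^2).
\end{equation}
Under these bijections $\tau_{X,Y}$ is thus $\id_{X\otimes Y}+O(\hbar^2)$, which is invertible.
\end{proof}

\section{Quantizing a Lie bialgebra}

Theorem \ref{thm:main} and Proposition \ref{prop:adapted} make $F(M\otimes M)$ a Hopf algebra in $\Vect_\hbar$. We identify it with $U\g$ by $a\mapsto[1\otimes a]$, so that $[a\otimes b]=S_0(a)b$. It remains to find the classical limit, which we do as in \cite{S}.

\begin{thm}[{\cite[Theorem 2]{S}}]\label{thm:qlb}
The resulting structure $(m_\hbar,\Delta_\hbar,S_\hbar)$ is a deformation of the Hopf algebra $U\g$, with the original unit and counit, and
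$$(\Delta_\hbar-\Delta_\hbar^{op})(x)=\hbar\,\delta(x)+O(\hbar^2)\qquad(x\in\g).$$
It is functorial in the Lie bialgebra $\g$.
\end{thm}

\begin{proof}
The unit is $[1\otimes1]=1$ and the counit is $\epsilon_0$. By \eqref{eq:tau0}, the product of $[a\otimes1]=S_0(a)$ and $[1\otimes b]=b$ is $[a\otimes b]+O(\hbar^2)=S_0(a)b+O(\hbar^2)$. Modulo $\hbar$ the braiding is $\sigma$, so $\Delta_\hbar$ and $S_\hbar$ reduce to $\Delta_0$ and $S_0$.

For $x\in\g$ we have $x\otimes1=x\cdot(1\otimes1)-1\otimes x$, and the definition of $r$ gives $t(x\otimes1)=r(x\otimes1)=-\delta(x)$. Hence $\beta(1\otimes x)=x\otimes1-\frac\hbar2\delta(x)+O(\hbar^2)$. Writing $\delta(x)=\sum x'\otimes x''$, we get modulo $\hbar^2$
\begin{align*}
\Delta_\hbar(x)&=c\,\bigl[(\id\otimes\beta\otimes\id)(1\otimes1\otimes x\otimes1+1\otimes1\otimes1\otimes x)\bigr]\\
&=x\otimes1+1\otimes x-\tfrac\hbar2\sum[1\otimes x']\otimes[x''\otimes1]\\
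&=x\otimes1+1\otimes x+\tfrac\hbar2\,\delta(x).
\end{align*}
As $\delta$ is skew, the formula in the statement follows.

If $\varphi:\g\to\g'$ is a morphism of Lie bialgebras, then $U\varphi\otimes U\varphi$ intertwines the two operators $r$, by ($*$). So the tensor powers of $U\varphi$ intertwine $t$, $\sigma$, $\Delta_0$, $\epsilon_0$ and $c$. All the structure maps are built from these, so $U\varphi$ is a morphism of the deformed Hopf algebras.
\end{proof}

\begin{rem}[Comparison with dimodules]
In \cite{S}, $M$ carries a coaction $\tilde\rho(a)=\sum x_k\otimes a_k\in\g\otimes M$, with $\tilde\rho(1)=0$ and $\tilde\rho(x)=\delta(x)$. The operator $a\otimes w\mapsto\sum a_k\otimes x_kw$ is, up to conventions, the classical $r$-matrix of \cite[\S1.4]{EK2}. It vanishes on $1\otimes X$, and the compatibility of action and coaction says that its commutator with $x$ is $\delta(x)$. It is therefore our $r$, and the Hopf algebra of Theorem \ref{thm:qlb} is exactly that of \cite{S}. The computation proving (c) is the classical one relating the co-Jacobi identity to the Yang--Baxter equation.
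\end{rem}

\begin{rem}[Universal formulas]
We used elements only as notation. Read ``$x\in\g$'' as an extra tensor factor $\g$, restriction to $1\otimes X$ as composition with the unit of $U\g$, and $V/\g V$ as the cokernel of the action. The same proofs then apply to a Lie bialgebra in any cocomplete $K$-linear symmetric monoidal category whose tensor product preserves colimits. Take the generating object of the PROP of Lie bialgebras, in the category of $K$-linear presheaves on this PROP. There $U\g\cong S\g$ by the Poincar\'e--Birkhoff--Witt theorem (cf.\ \cite[\S1.3]{EK2}), and we obtain a quantization by universal formulas, as in \cite{EK2,S}.
\end{rem}

\end{document}
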